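\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\sd}{\,\triangle\,}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1 (#2).}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dv}{div}

\title{Sharp stability of the Bakry--Ledoux isoperimetric inequality}
\author{Claude}
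\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, under $\Ric_\infty\ge1$, a set with deficit $\delta$ in the Bakry--Ledoux
isoperimetric inequality differs from a sub-level set of its guiding function by a set of
measure at most $C\sqrt\delta$. The constant is universal, and neither the volume nor the
deficit is restricted. More precisely, we determine the optimal bound as a function of both
volume and deficit, up to a universal factor. The result holds on all $\RCD(1,\infty)$-spaces,
for which we construct a needle decomposition. This settles three problems left open by Mai
and Ohta, whose estimate on manifolds had an exponent below $1/9$ and excluded the volume $1/2$.
\end{abstract}

\section{Introduction}

Once the equality cases of a geometric inequality are known, one asks how far from them an
almost extremal object can be. This article answers the question for the Gaussian
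isoperimetric inequality on positively curved spaces, with the distance measured through the
guiding function of the needle decomposition.

Let $\gamma=\varphi\,dx$ be the standard Gaussian measure on $\R$ and $\Phi$ its distribution
function. Put $a_\theta:=\Phi^{-1}(\theta)$ and $\cI(\theta):=\varphi(a_\theta)$.
In a Gaussian space, a set $A$ of measure $\theta$ has perimeter $\sP(A)\ge\cI(\theta)$, with
equality for half-spaces. If the \emph{deficit} $\sP(A)-\cI(\theta)$ is $\delta$, then $A$ is
within $C(\theta)\sqrt\delta$ of a half-space in measure. This dimension-free estimate is due
to Barchiesi, Brancolini and Julin \cite{BBJ}, after the works \cite{CFMP,MN,El}.

Bakry and Ledoux \cite{BL} proved $\sP(A)\ge\cI(\theta)$ on weighted Riemannian manifolds
$(M,g,\fm)$ with $\Ric_\infty\ge1$ and $\fm(M)=1$, and Ambrosio and Mondino \cite{AM} extended
it to $\RCD(1,\infty)$-spaces. On manifolds, equality forces a Gaussian line to split off
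\cite{Mo}. Near equality has been approached by semigroup methods in \cite{Bou}; see \cite{BF}
for the related problem on the spectral gap. A different route is Klartag's needle
decomposition \cite{Kl}. It was extended to finite-dimensional non-smooth spaces in \cite{CM},
and used by Cavalletti, Maggi and Mondino \cite{CMM} for a quantitative L\'evy--Gromov inequality.

The decomposition also provides a substitute for the linear function defining a half-space.
A \emph{guiding function} of $A$ is a maximizer $u$ of
\begin{equation}\label{eq:guide}
 \int_M(\theta-\chi_A)u\,d\fm,\qquad \theta=\fm(A),
\end{equation}
among $1$-Lipschitz functions. (We choose the sign so that $u$ is small on $A$.)
Normalizing $\int_Mu\,d\fm=0$, Mai and Ohta \cite[Theorem~7.5]{MO1} obtained on weighted manifolds
\begin{equation}\label{eq:MO}
 \min\big\{\fm(A\sd\{u\le a_\theta\}),\,\fm(A\sd\{u\ge a_{1-\theta}\})\big\}
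 \le C(\theta,\ve)\,\delta^{(1-\ve)/(9-3\ve)}
\end{equation}
for $\theta\ne1/2$, $\ve\in(0,1)$ and sufficiently small $\delta$. Their sequel \cite{MO2}
compares $u_*\fm$ with $\gamma$. To our knowledge \eqref{eq:MO} has not been improved.
In \cite[Remark~7.6(d)--(f)]{MO1} they leave open the case of $\RCD(1,\infty)$-spaces, where
no needle decomposition was available, the case $\theta=1/2$, and the optimal order, which they
expect to be $\sqrt\delta$. We solve these problems, and find the optimal dependence on $\theta$ as well.

\begin{mtheorem}[Theorems~\ref{th:main} and \ref{th:sharp}]
Let $(M,d,\fm)$ be an $\RCD(1,\infty)$-space with $\fm(M)=1$, for instance a complete weighted
Riemannian manifold with $\Ric_\infty\ge1$ and $\fm(M)=1$. Let $\theta\in(0,1)$, $\delta>0$, and
let $A$ be a Borel set with $\fm(A)=\theta$ and $\sP(A)\le\cI(\theta)+\delta$. Put
\[ \theta_*:=\min\{\theta,1-\theta\},\qquad s:=1+|a_\theta|,\qquad \eta:=s\delta/\theta_*, \]
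\[ \Omega(\theta,\delta):=\theta_*\min\Big\{1,\ \sqrt\eta+s\eta\sqrt{\log(2+\eta^{-1})}\Big\}. \]
Then every guiding function $u$ of $A$ with $\int_Mu\,d\fm=0$ satisfies
\[ \fm(A\sd\{u\le a_\theta\})\le C\,\Omega(\theta,\delta)\le C'\sqrt\delta. \]
Conversely, for every $\theta$ and $\delta$ there is an example on a smooth weighted plane for
which the left-hand side is at least $c\,\Omega(\theta,\delta)$. The constants $C,C',c>0$ are universal.
\end{mtheorem}

Here $s$ is comparable to $\sqrt{\log(1/\theta_*)}$. For fixed $\theta$ and small $\delta$, the
modulus $\Omega(\theta,\delta)$ is comparable to $\sqrt{\cI(\theta)\delta}$.

The proof has three ingredients. First, the transport behind \eqref{eq:guide} moves in the
direction of increasing $u$ on every needle. This \emph{orientation} tells on which end of the
needle $A$ lies, and removes the difficulty at $\theta=1/2$. Second, the needles must be shown
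to be aligned with each other. In \cite{MO1} this comes from a reverse Poincar\'e inequality,
which cannot hold with an error linear in $\delta$ (Remark~\ref{rm:final}(b)). We instead apply
the isoperimetric inequality to the lower half $A\cap\{u\le r\}$ of $A$, and read the variance
of the positions of the needles from the concavity of $\cI$. Cutting $A$ and using concavity
is an idea of \cite{CMM} and \cite[Proposition~7.4]{MO1}, where it serves to exclude needles of
opposite directions. Third, on $\RCD(1,\infty)$-spaces we obtain needles from the flow lines of
a regularized guiding function. This part draws on the PDE approach to the Monge problem
\cite{EG,DEP}, the regularity method of Brezis and Stampacchia \cite{BS}, and the theory of
flows of Ambrosio and Trevisan \cite{AT}.

Section~\ref{sc:prel} collects background material. Sections~\ref{sc:prof} and \ref{sc:symm}
treat measures and sets on a single needle. Section~\ref{sc:RCD} constructs the decomposition
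on $\RCD(1,\infty)$-spaces; it is not needed for manifolds. In Section~\ref{sc:align} we align
the needles, and in Section~\ref{sc:main} we prove the Main Theorem.

\section{Preliminaries}\label{sc:prel}

The letters $C,c$ denote positive universal constants that may change from line to line, and
$x\asymp y$ means $cy\le x\le Cy$. Throughout, $(M,d,\fm)$ is a complete separable
$\RCD(1,\infty)$-space, and $\fm$ is a probability measure of full support.

\subsection{Heat flow and gradient flows}

This subsection is used only in Section~\ref{sc:RCD}. We refer to \cite{AGS,Sa} for the
following facts. The Sobolev space $W^{1,2}$ is a Hilbert space, the usual locality, chain and
Leibniz rules hold, and so does the Poincar\'e inequality. The $1$-Lipschitz functions are
exactly the continuous representatives of those $v\in W^{1,2}$ with $|\nabla v|\le1$. The
Laplacian $\Delta$ is self-adjoint on $L^2(\fm)$, and the heat semigroup $\sH_t=\e^{t\Delta}$ satisfies
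\begin{equation}\label{eq:BE}
 |\nabla\sH_tv|\le\e^{-t}\sH_t|\nabla v|,\qquad v\in W^{1,2}.
\end{equation}
The next result is from \cite[Theorems~5.4, 8.3 and 9.7]{AT}. The class $L^4$ is treated in the
proof of Theorem~9.7 there; see also \cite[Theorem~1.12]{ABS} for the flow in both time directions.

\begin{theorem}[Regular Lagrangian flows]\label{th:AT}
Let $w\in D(\Delta)$ with $|\nabla w|\le1$ and $\Delta w\in L^\infty$. There are Borel maps
$\Fl_t:M\to M$, $t\in\R$, jointly measurable, with the following properties.
\begin{enumerate}[{\rm(i)}]
\item $\Fl_0=\mathrm{id}$, $\Fl_t\circ\Fl_r=\Fl_{t+r}$ almost everywhere, and
$(\Fl_t)_*\fm\le\e^{|t|\|\Delta w\|_\infty}\fm$.
\item For almost every $x$ the curve $t\mapsto\Fl_tx$ is $1$-Lipschitz. For $v\in W^{1,2}$ we have
$\frac{d}{dt}v(\Fl_tx)=\langle\nabla v,\nabla w\rangle(\Fl_tx)$ for almost every $(t,x)$.
\item A weakly continuous solution $\xi\in L^\infty_{\rm loc}(\R;L^4(\fm))$ of
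$\partial_t\xi+\dv(\xi\nabla w)=0$ is given by $\xi_t\fm=(\Fl_t)_*(\xi_0\fm)$.
\end{enumerate}
\end{theorem}

\subsection{Isoperimetric inequalities}

The perimeter $\sP(A)$ is the infimum of $\liminf_i\int_M\lip\phi_i\,d\fm$ over Lipschitz
functions $\phi_i\to\chi_A$ in $L^1(\fm)$, where $\lip$ is the local Lipschitz constant.
By \cite{BL,AM}, $\sP(A)\ge\cI(\fm(A))$. It has the following standard consequences for a
$1$-Lipschitz function $u$ and $t\ge0$:
\begin{gather}
 \fm(\{u\le r\})\ge\Phi(b)\ \Longrightarrow\ \fm(\{u\le r+t\})\ge\Phi(b+t),\label{eq:conc}\\
 \fm\big(\{|u-{\textstyle\int}u\,d\fm|>t\}\big)\le2\e^{-t^2/2}.\label{eq:tail}
\end{gather}

We have $\cI'(t)=-a_t$ and $\cI''=-1/\cI$. Put $\Lambda(x):=\int_{-\infty}^x\Phi=\varphi(x)+x\Phi(x)$.
For $x\le0$, the usual Gaussian tail estimates give
\begin{equation}\label{eq:G1}
 \Phi(x)\asymp\frac{\varphi(x)}{1-x},\qquad \Lambda(x)\asymp\frac{\varphi(x)}{(1-x)^2},\qquad
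 \Lambda(-x)=\Lambda(x)-x\asymp1-x.
\end{equation}
When $\theta\le1/2$ is fixed we write $a:=a_\theta\le0$, so that $s=1-a$. Then
\begin{equation}\label{eq:G2}
 \Lambda(a)\asymp\theta/s,\qquad 1-a_t\asymp s,\qquad \cI(t)\asymp s\theta,\qquad \varphi(x)\asymp s\theta
\end{equation}
for $t\in[\theta/4,\theta]$ and $|x-a|\le1/s$. Finally, we set
\[ h(t):=t\sqrt{\log(2+t^{-1})},\qquad h(0):=0. \]
As the geometric mean of $t$ and $t\log(2+t^{-1})$, the function $h$ is increasing and concave.

\subsection{Oriented needle decompositions}

A probability density on an open interval is \emph{$1$-log-concave} if it equals $\e^{-\psi}$
with $\psi(x)-x^2/2$ finite and convex.

\begin{theorem}[Oriented needle decomposition]\label{th:ndl}
Let $A\subset M$ be a Borel set with $\theta=\fm(A)\in(0,1)$. Then $A$ has a guiding function.
For every guiding function $u$, there are a probability space $(Q,\nu)$ and a measurable family
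of open intervals $I_q$, isometric embeddings $\iota_q:I_q\to M$ and $1$-log-concave densities
$\rho_q$ on $I_q$, such that the measures $\fm_q:=(\iota_q)_*(\rho_q\,dx)$ satisfy the following.
\begin{enumerate}[{\rm(i)}]
\item $\fm=\int_Q\fm_q\,\nu(dq)$.
\item $u(\iota_q(x))=x$ for $x\in I_q$.
\item $\fm_q(A)=\theta$, and $\fm_q(A\cap\{u\le r\})\ge\theta\,\fm_q(\{u\le r\})$ for all $r\in\R$.
\end{enumerate}
\end{theorem}

On a weighted manifold this is \cite[Theorems~1.4 and 1.5]{Kl} applied to $f:=\theta-\chi_A$,
apart from the inequality in (iii), which we check now. By Kantorovich duality, there is a
coupling of $f_-\fm$ and $f_+\fm$ concentrated on the pairs $(x,y)$ with $u(y)-u(x)=d(x,y)$.
The needles in \cite{Kl} are the equivalence classes of the relation $|u(x)-u(y)|=d(x,y)$ on a
set of full measure. Let $U$ be the intersection of $\{u\le r\}$ with a measurable union of
needles. For almost every coupled pair, $y\in U$ implies $x\in U$, and so $\int_Uf\,d\fm\le0$.
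Varying the union and taking rational $r$ gives (iii).
The general case is proved in Section~\ref{sc:RCD}.

\section{Difference of profiles}\label{sc:prof}

In this section and the next, $\theta\le1/2$ and $\rho=\e^{-\psi}$ is a $1$-log-concave density
with distribution function $F$. Define
\[ J:=\rho\circ F^{-1}\ \text{on }(0,1),\qquad J(0)=J(1):=0,\qquad T:=F^{-1}\circ\Phi. \]
Thus $T_*\gamma=\rho\,dx$ and $T'=(\cI/J)\circ\Phi$. Since $J'=-\psi'\circ F^{-1}$, we have
$J''\le-1/J$ in the sense of distributions. In particular $J$ is concave, so that
\begin{equation}\label{eq:cv}
 J(t)/t\ \text{is non-increasing},\qquad J(t)/(1-t)\ \text{is non-decreasing}.
\end{equation}
It is well known that $J\ge\cI$, that is, $T$ is $1$-Lipschitz. Indeed, on a component of
$\{J<\cI\}$ the function $J-\cI$ would be negative and concave with nonnegative boundary limits.
We put
\[ D:=J-\cI,\qquad \kappa:=D(\theta),\qquad \hat\eta:=s\kappa/\theta, \]
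and show that the single value $\kappa$ controls $D$ linearly.

\begin{lemma}[Propagation of the deficit]\label{lm:D}
We have $D(\Phi(x))\le\kappa\Lambda(x)/\Lambda(a)$ for $x\ge a$, and
$D(\Phi(x))\le\kappa\Lambda(-x)/\Lambda(-a)$ for $x\le a$.
\end{lemma}

\begin{proof}
We have $D''\le1/\cI-1/J\le D/\cI^2$, while $y(t):=\Lambda(a_t)$ solves $y''=y/\cI^2$.
Hence $W:=D'y-Dy'$ is non-increasing. If $W(t_0)>0$, then $(D/y)'\ge W(t_0)/y^2$ on $(0,t_0)$.
Since $y(t)\le Ct$, this makes $D$ negative near $0$, a contradiction. Therefore $D/y$ is
non-increasing, which gives the first estimate. The reflection $t\mapsto1-t$ shows that
$D(t)/\Lambda(-a_t)$ is non-decreasing, which gives the second.
\end{proof}

\begin{proposition}[Comparison with the Gaussian measure]\label{pr:prof}
Let $\ell$ be the tangent line of $\cI$ at $\theta/2$, and let $\bar x$ be the mean of $\rho$.
\begin{enumerate}[{\rm(i)}]
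\item For $t\in[0,\theta]$, we have $J(t)\le\ell(t)-\dfrac{(t-\theta/2)^2}{8\cI(\theta)}+C\kappa$.
\item For $t\in[\theta/4,\theta]$, we have $|T(a)-T(a_t)-(a-a_t)|\le C\hat\eta/s$.
\item $|T(0)-T(a)+a|\le C\hat\eta$ and $|\bar x-T(a)+a|\le Ch(\hat\eta)$.
\item If $\hat\eta\le1$, then $J\le C$ on $(0,1)$ and $J\le Cs\theta$ on $(0,\theta]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lm:D}, \eqref{eq:G1} and \eqref{eq:G2}, $D\le C\kappa$ on $[\theta/4,\theta]$.
As $\cI''\le-1/\cI(\theta)$ on $(0,\theta]$, we obtain
\[ (J-\ell)(t)\le C\kappa-\frac{(t-\theta/2)^2}{2\cI(\theta)},\qquad t\in[\theta/4,\theta]. \]
For $t<\theta/4$, write $\theta/4=\lambda t+(1-\lambda)\theta/2$ with $\lambda\in[1/2,1)$.
Since $J-\ell$ is concave and nonnegative at $\theta/2$,
\[ (J-\ell)(t)\le\lambda^{-1}(J-\ell)(\theta/4)\le2C\kappa-\frac{\theta^2}{32\,\cI(\theta)}, \]
and (i) follows.

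(ii) The left-hand side equals $\int_t^\theta D/(\cI J)\le C\kappa\theta/(s\theta)^2\le C\hat\eta/s$.

(iii) We have $0\le1-T'(x)\le\min\{1,D(\Phi(x))/\varphi(x)\}$, and
$D(\Phi(x))\le C\hat\eta\Lambda(x)$ for $x\ge a$. On $[a,0]$ this yields
$1-T'(x)\le C\hat\eta/(1-x)^2$, whose integral gives the first estimate. Next,
\[ \bar x-T(a)+a=\int_{-\infty}^a(1-T')\Phi\,dx-\int_a^\infty(1-T')(1-\Phi)\,dx. \]
The interval $[a,0]$ contributes at most $C\hat\eta$. For $x<a$ and for $x>0$,
Lemma~\ref{lm:D} and \eqref{eq:G1} bound the respective integrand by
$\min\{\e^{-x^2/2},C\hat\eta\}$. The integral of this function over $\R$ is at most $Ch(\hat\eta)$.

(iv) By \eqref{eq:cv}, $J\le2J(1/2)$ on $(0,1)$ and $J\le2J(\theta)$ on $(0,\theta]$.
Here $J(1/2)\le C$ by Lemma~\ref{lm:D}, and $J(\theta)=\cI(\theta)+\theta\hat\eta/s\le Cs\theta$.
\end{proof}

\section{Oriented sets with small deficit}\label{sc:symm}

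We describe subsets of a needle in the coordinate $t=F(x)\in(0,1)$, in which the measure becomes
the Lebesgue measure $|\cdot|$. Up to a null set, a set of finite perimeter is then a locally
finite union $E\subset(0,1)$ of open intervals with disjoint closures. Its perimeter is
$\sum_{t\in\partial E}J(t)$, where $\partial E$ is the boundary in $(0,1)$.
The next proposition is an oriented and quantitative form of Bobkov's theorem \cite{Bob} that
half-lines are isoperimetric; compare \cite[Proposition~4.1]{MO1}.

\begin{proposition}[Oriented sets]\label{pr:E}
Let $E$ be as above, with $|E|=\theta$ and $|E\cap(0,t)|\ge\theta t$ for all $t$. Let $L$ be the
sum of $J$ over those points of $\partial E$ that are left endpoints of components of $E$.
\begin{enumerate}[{\rm(i)}]
\item $\sum_{t\in\partial E}J(t)\ge J(\theta)+L$.
\item $|E\setminus(0,\theta)|=|(0,\theta)\setminus E|\le\theta L/J(\theta)$.
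\item For $t\in[0,1]\setminus\partial E$,
\[ R(t):=J(t)\chi_E(t)-\sum_{t'\in\partial E,\ t'>t}J(t')\le J(\min\{t,\theta\})-J(\theta)+3L. \]
\end{enumerate}
\end{proposition}

\begin{proof}
The hypothesis also reads $|E\cap(t,1)|\le\theta(1-t)$. In particular, no component ends at $1$.
Let $(t_1,t_2)$ be the first component with $t_2\ge\theta$. If $t_1=0$, then $E=(0,\theta)$ and
all the assertions are clear. Otherwise $|E\cap(0,t_1)|\ge\theta t_1>0$, so there is a preceding
component, and its right endpoint $t_0$ satisfies $\theta t_1\le t_0<\theta$. Moreover,
$t_2-t_1\le\theta(1-t_1)$ gives $1-t_2\ge(1-\theta)(1-t_1)$. By \eqref{eq:cv},
\begin{equation}\label{eq:two}
 J(t)\ge t_1J(\theta)\quad\text{for }t\in[t_0,\theta],\qquad J(t_2)\ge(1-t_1)J(\theta).
\end{equation}

(i) By \eqref{eq:two}, the two right endpoints $t_0,t_2$ already contribute $J(\theta)$.

(ii) If $t_1\le\theta$, then $|(0,\theta)\setminus E|\le t_1\le\theta J(t_1)/J(\theta)$.
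If $t_1>\theta$, then
$|E\setminus(0,\theta)|=|E\cap(t_1,1)|\le\theta(1-t_1)\le\theta J(t_1)/J(\theta)$.

(iii) First let $t<\theta$. We distinguish three positions.
\begin{itemize}
\item If $t<t_0$, then $R(t)\le J(t)-J(t_0)-J(t_2)\le J(t)-J(\theta)$.
\item If $t_0<t<t_1$, then $t\notin E$ and $R(t)\le-J(t_2)\le J(t)-J(\theta)$ by \eqref{eq:two}.
\item If $t>t_1$, then $R(t)\le J(t)-J(\theta)+t_1J(\theta)$, and $t_1J(\theta)\le\theta J(t_1)\le L$.
\end{itemize}
Now let $t\ge\theta$. We need $R(t)\le3L$, and may assume that $t$ lies in a component
$(t_3,t_4)$. As $t_4-t_3\le\theta$, we have $t_3>0$. By \eqref{eq:cv},
\[ R(t)\le J(t)-J(t_4)\le J(t)\frac{t_4-t}{1-t}\le J(t_3)\,\frac{t}{t_3}\,\frac{t_4-t}{1-t}. \]
If $t\le3/4$, we use $t_4-t\le t_3$ and $t/(1-t)\le3$. If $t>3/4$, we use $t_4-t\le1-t$ and
$t_3\ge t-1/2\ge t/3$. In both cases $R(t)\le3J(t_3)\le3L$.
\end{proof}

\section{Needle decomposition on $\RCD(1,\infty)$-spaces}\label{sc:RCD}

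Here we prove Theorem~\ref{th:ndl} in general. Put $f:=\theta-\chi_A$, so that
$\int f\,d\fm=0$ and $\theta_*\le|f|<1$. Integrals without a specified measure are taken with
respect to $\fm$. The plan is to perturb $f$ slightly so that its guiding function has a bounded
Laplacian, to cut the flow lines of that function into needles, and to pass to the limit.

\subsection{Regularized guiding functions}

\begin{proposition}[Regularization]\label{pr:reg}
For every $\ve\in(0,1)$ there are a $1$-Lipschitz function $w=w_\ve\in D(\Delta)$ and a
nonnegative $\sigma=\sigma_\ve\in L^4(\fm)$ such that $\int w=0$, $|\Delta w|\le1/\ve$,
$\sigma=0$ almost everywhere on $\{|\nabla w|<1\}$, and
\begin{equation}\label{eq:MK}
 -\dv(\sigma\nabla w)=f_\ve:=f+\ve\Delta w.
\end{equation}
Moreover, $f_\ve\to f$ in $L^2(\fm)$ as $\ve\to0$.
\end{proposition}

\begin{proof}
Let $\beta\ge0$ be bounded, continuous and non-decreasing, and put $B(z):=\int_0^z\beta(r)r\,dr$.
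Then $B$ is convex and non-decreasing. For $v\in W^{1,2}$, \eqref{eq:BE} and Jensen's inequality
give $\int B(\e^t|\nabla\sH_tv|)\le\int B(|\nabla v|)$. By convexity,
\begin{equation}\label{eq:key}
 \int\beta(|\nabla v|)\,\langle\nabla v,\nabla(\e^t\sH_tv-v)\rangle\le0.
\end{equation}

\step{1}{Penalization}
Let $\beta_n(z):=n\min\{(z-1)_+,1\}$, with $B_n$ defined as above. Among functions of mean zero,
the functional
\[ \mathcal E_n(v):=\int\Big(\frac\ve2|\nabla v|^2+B_n(|\nabla v|)-fv\Big) \]
has a unique minimizer $w_n\in W^{1,2}$. With $z:=|\nabla w_n|$ and $k:=\ve+\beta_n(z)$, it
satisfies $-\dv(k\nabla w_n)=f$ weakly.

Test this equation with $w_n-\sH_tw_n$. By \eqref{eq:key}, the term containing $\beta_n$ is
nonnegative. Together with the spectral theorem, this yields
\[ \frac\ve t\|w_n-\sH_tw_n\|_2^2\le\ve\int\langle\nabla w_n,\nabla(w_n-\sH_tw_n)\rangle
 \le\int f(w_n-\sH_tw_n). \]
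Dividing by $t$ and letting $t\to0$, we find $w_n\in D(\Delta)$ and
\begin{equation}\label{eq:L2}
 \ve\|\Delta w_n\|_2^2\le-\int f\Delta w_n.
\end{equation}
By \eqref{eq:BE} again,
\[ \|z\|_2^2-\|\sH_tz\|_2^2\le\int\big(|\nabla w_n|^2-|\nabla\sH_tw_n|^2\big)\le2t\|\Delta w_n\|_2^2, \]
so $z\in W^{1,2}$ by the spectral theorem.

\step{2}{Uniform $L^4$-bound}
We now have $k\in W^{1,2}\cap L^\infty$. Since $\nabla k=0$ on $\{z\ge2\}$, the function
$V:=\langle\nabla k,\nabla w_n\rangle$ is in $L^2$. Put $U:=k\Delta w_n$. The Leibniz rule gives
$U+V=-f$ and $\dv(k^4\nabla w_n)=k^3(U+4V)\in L^2$.
Apply \eqref{eq:key} with $\beta=(\ve+\beta_n)^4$, divide by $t$ and let $t\to0$. This gives
$\int\dv(k^4\nabla w_n)(\Delta w_n+w_n)\ge0$, that is,
\[ \int k^4z^2\le\int k^2U(U+4V)=\int k^2(-3U^2-4fU)\le\frac43\int k^2. \]
Since $z\ge1$ wherever $k>\ve$, we get $\int k^4\le1+\frac43\int k^2$. Hence $\|k\|_4\le2$.

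\step{3}{The limit $n\to\infty$}
The numbers $\min\mathcal E_n$ are non-decreasing and nonpositive. For $n<n'$,
\[ \frac\ve2\int|\nabla(w_{n'}-w_n)|^2\le\mathcal E_n(w_{n'})-\mathcal E_n(w_n)
 \le\min\mathcal E_{n'}-\min\mathcal E_n. \]
Thus $w_n$ converges in $W^{1,2}$ to some $w$. By \eqref{eq:L2}, $\Delta w_n\to\Delta w$ weakly
in $L^2$, and \eqref{eq:L2} holds for $w$. Step~2 forces $|\nabla w|\le1$. Along a subsequence,
$|\nabla w_n|\to|\nabla w|$ almost everywhere and $\beta_n(|\nabla w_n|)$ converges weakly in
$L^4$ to some $\sigma\ge0$. Then $\sigma=0$ on $\{|\nabla w|<1\}$, and the equations pass to the
limit \eqref{eq:MK}.

\step{4}{Estimates of $\Delta w$}
For every $1$-Lipschitz $v$, \eqref{eq:MK} gives
\[ \int f_\ve(v-w)=\int\sigma(\langle\nabla w,\nabla v\rangle-1)\le0. \]
Take $v=\max\{w,\sH_tw-t/\ve\}$, divide by $t$ and let $t\to0$. We obtain
\[ \int(f+\ve\Delta w)(\Delta w-1/\ve)_+\le0, \]
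and so $\Delta w\le1/\ve$. The choice $v=\min\{w,\sH_tw+t/\ve\}$ gives $\Delta w\ge-1/\ve$.

Finally, the functions $\ve\Delta w_\ve$ are bounded by $1$, and
$|\int v\,\ve\Delta w_\ve|\le\ve\int|\nabla v|$ for $v\in W^{1,2}$. Hence they tend to $0$
weakly in $L^2$. By \eqref{eq:L2}, $\|\ve\Delta w_\ve\|_2^2\le-\int f\,\ve\Delta w_\ve\to0$.
\end{proof}

\subsection{Needles from flow lines}

Let $\mathcal C$ be the Polish space of $1$-Lipschitz curves $Y:\R\to M$ with locally uniform
convergence. We encode a needle by a curve $Y\in\mathcal C$, its measure being $Y_*\gamma$.

\begin{proposition}[Approximate needles]\label{pr:app}
As $\ve\to0$, we have $\fm(\{\sigma_\ve=0\})\to0$. For small $\ve$ there is a probability measure
$\Pi_\ve$ on $\mathcal C$ such that $\int Y_*\gamma\,\Pi_\ve(dY)$ is the normalized restriction
of $\fm$ to $\{\sigma_\ve>0\}$, and $\Pi_\ve$-almost every $Y$ satisfies the following.
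\begin{enumerate}[{\rm(a)}]
\item $w_\ve(Y(y'))-w_\ve(Y(y))=d(Y(y),Y(y'))$ for $y<y'$.
\item $(w_\ve\circ Y)_*\gamma$ has a $1$-log-concave density.
\item $\int_{-\infty}^yf_\ve(Y)\,d\gamma\le0$ for all $y\in\R$, and $\int_\R f_\ve(Y)\,d\gamma=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Fl$ be the flow of $\nabla w$ from Theorem~\ref{th:AT}, and put
\[ \rho_x(t):=\exp\Big(\int_0^t\Delta w(\Fl_rx)\,dr\Big),\qquad
 S_x(t):=\sigma(x)-\int_0^tf_\ve(\Fl_rx)\rho_x(r)\,dr. \]

\step{1}{The equation along flow lines}
For $g\in L^4$, let $g_t$ be the density of $(\Fl_t)_*(g\fm)$. If $\xi\in L^4$ and
$\dv(\xi\nabla w)=g$, then $\xi-\int_0^tg_r\,dr$ solves the continuity equation, by
Theorem~\ref{th:AT}(ii). Hence $\xi_t=\xi-\int_0^tg_r\,dr$ by Theorem~\ref{th:AT}(iii).
For $\xi=1$ and $g=\Delta w$, this is a linear ODE for the density of $(\Fl_t)_*\fm$, whose
solution is $\rho_x(-t)$. Thus
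\begin{equation}\label{eq:jac}
 \int G(\Fl_tx)\rho_x(t)\,\fm(dx)=\int G\,d\fm
\end{equation}
for nonnegative Borel functions $G$. For $\xi=\sigma$ and $g=-f_\ve$, it gives
\begin{equation}\label{eq:S}
 S_x(t)=\sigma(\Fl_tx)\rho_x(t)\qquad\text{for every $t$ and almost every $x$}.
\end{equation}
In particular $S_x\ge0$ for almost every $x$. Since $S_x'=0$ almost everywhere on $\{S_x=0\}$,
Fubini's theorem shows that $f_\ve=0$ almost everywhere on $\{\sigma=0\}$.
As $|f|\ge\theta_*$ and $f_\ve\to f$, the first assertion follows.

\step{2}{Log-concavity}
For $\sigma(x)>0$, let $I_x$ be the component of $\{S_x>0\}$ containing $0$.
By \eqref{eq:S}, $|\nabla w|(\Fl_tx)=1$ for almost every $t\in I_x$. Therefore
$w(\Fl_tx)=w(x)+t$ on $I_x$, and $t\mapsto\Fl_tx$ is isometric there.

By \eqref{eq:BE}, $\e^\tau\sH_\tau w$ is $1$-Lipschitz. Hence $(\e^\tau\sH_\tau w-w)/\tau$ is
non-increasing along this geodesic. These functions converge to $\Delta w+w$ in $L^2$ as
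$\tau\to0$, and almost everywhere along a sequence. Thus, for almost every $x$,
\[ (\log\rho_x)'(t)+t=\Delta w(\Fl_tx)+t \]
agrees almost everywhere on $I_x$ with a non-increasing function. Since $\Delta w$ is bounded,
$I_x$ is bounded, and $S_x$ vanishes at both of its endpoints. With $N(x):=\int_{I_x}\rho_x\,dt$,
the density $\rho_x/N(x)$ is $1$-log-concave on $I_x$.

Let $T_x:\R\to I_x$ be the increasing map sending $\gamma$ to this density. It is $1$-Lipschitz
by Section~\ref{sc:prof}. The curve $Y_x(y):=\Fl_{T_x(y)}x$ belongs to $\mathcal C$ and satisfies
(a) and (b). It also satisfies (c), because
$\int_{-\infty}^yf_\ve(Y_x)\,d\gamma=-S_x(T_x(y))/N(x)$.

\step{3}{The mixture}
Let $\Pi_\ve$ be the law of $Y_x$ under the normalized restriction of $\fm$ to $\{\sigma>0\}$.
Fix $t$ and write $x'=\Fl_tx$. By the group property and \eqref{eq:S}, for almost every $x$,
\[ \rho_{x'}=\rho_x(t+\cdot)/\rho_x(t),\qquad S_{x'}=S_x(t+\cdot)/\rho_x(t). \]
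Hence ``$\sigma(x)>0$ and $t\in I_x$'' is equivalent to ``$\sigma(x')>0$ and $-t\in I_{x'}$'',
and in that case $1/N(x)=\rho_{x'}(-t)/N(x')$. Using \eqref{eq:jac} for each $t$, we conclude that
\begin{align*}
 \int_{\{\sigma>0\}}\int_{I_x}G(\Fl_tx)\frac{\rho_x(t)}{N(x)}\,dt\,\fm(dx)
 &=\int_{\{\sigma>0\}}G(x')\int_{-I_{x'}}\frac{\rho_{x'}(-t)}{N(x')}\,dt\,\fm(dx')\\
 &=\int_{\{\sigma>0\}}G\,d\fm. \qedhere
\end{align*}
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{th:ndl}]
For small $\ve$ we have $\int Y_*\gamma\,\Pi_\ve(dY)\le2\fm$, which implies that $(\Pi_\ve)$ is
tight. Indeed, let $p_j$ be the least $\gamma$-measure of an interval of length $1/j$ in $[-j,j]$.
Given $\lambda>0$, choose compact sets $K_j$ with $\fm(M\setminus K_j)\le\lambda2^{-j}p_j$.
By Markov's inequality, outside a set of $\Pi_\ve$-measure at most $2\lambda$, the set
$Y([-j,j])$ lies within distance $1/j$ of $K_j$ for every $j$. Such curves form a relatively
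compact set by the Arzel\`a--Ascoli theorem.

Along a sequence $\ve\to0$, the measures $\Pi_\ve$ converge weakly to some $\Pi$, and the
$1$-Lipschitz functions $w_\ve$ of mean zero converge pointwise to some $u_0$. We have
$\int Y_*\gamma\,\Pi(dY)=\fm$. By Skorokhod's theorem, we may realize these laws by random curves
with $Y_\ve\to Y$ almost surely. For every bounded continuous $g$,
\[ \limsup_{\ve\to0}\mathbb E\int|f_\ve(Y_\ve)-f(Y)|\,d\gamma\le3\|f-g\|_1, \]
so the left-hand side is zero. Therefore (a) and (c) hold for $Y$ almost surely, with $u_0$ and
$f$ in place of $w_\ve$ and $f_\ve$.

Put $T:=u_0\circ Y$. By (b), $T_*\gamma$ is a weak limit of measures with $1$-log-concave
densities. By Borell's characterization of log-concave measures \cite{Bor}, it either has such a
density or is a Dirac mass. In the latter case $Y$ is constant by (a), which contradicts (c)
because $f$ never vanishes. Thus $T$ is strictly increasing, and $Y\circ T^{-1}$ is an isometric
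embedding of the open interval $T(\R)$. This gives (i)--(iii) for $u_0$, with
$(Q,\nu)=(\mathcal C,\Pi)$.

It remains to identify the guiding functions. Put $S_Y(y):=-\int_{-\infty}^yf(Y)\,d\gamma\ge0$.
This function is bounded by $\min\{\Phi,1-\Phi\}$. It is positive almost everywhere, since its
derivative is almost everywhere nonzero. For $1$-Lipschitz $u$, (a) gives $(u\circ Y)'\le T'$,
and integration by parts yields
\[ \int fu\,d\fm=\mathbb E\int_\R S_Y\,(u\circ Y)'\,dy\le\mathbb E\int_\R S_Y\,T'\,dy=\int fu_0\,d\fm. \]
Hence $u_0$ is a guiding function. If $u$ is any guiding function, then equality holds, and
$u\circ Y-T$ is constant for almost every $Y$. Translating the interval of each needle by this
constant gives the assertion for $u$.
\end{proof}

\section{Alignment of needles}\label{sc:align}

Let $\fm(A)=\theta\le1/2$ and $\sP(A)\le\cI(\theta)+\delta$. Let $u$ be a guiding function of $A$
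with mean zero, and take the decomposition of Theorem~\ref{th:ndl}. We attach the index $q$ to
the objects of Sections~\ref{sc:prof} and \ref{sc:symm} associated with $\rho_q$ and
$E_q:=F_q(\iota_q^{-1}(A))$. Note that $u_*\fm$ is absolutely continuous.

\subsection{Perimeter of a truncated set}

Let $p_q(r)$ be the total variation of $\chi_A\circ\iota_q$ on $I_q\cap(r,\infty)$, weighted by
$\rho_q$. It is measurable in $q$, being a supremum over countably many test functions.
Put $\mu(r):=\fm(A\cap\{u\le r\})$. The first assertion below is the familiar decomposition of
the perimeter, as in \cite[Lemma~4.1]{CMM}.

\begin{lemma}[Truncation]\label{lm:cut}
We have $\int_Qp_q(-\infty)\,\nu(dq)\le\sP(A)$. Moreover, for almost every $r$,
\[ \cI(\mu(r))\le\sP(A)+\mu'(r)-\int_Qp_q(r)\,\nu(dq). \]
\end{lemma}

\begin{proof}
Take Lipschitz functions $\phi_i:M\to[0,1]$ with $\int\lip\phi_i\,d\fm\to\sP(A)$ and
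$\sum_i\|\phi_i-\chi_A\|_1<\infty$. Then $\phi_i\to\chi_A$ in $L^1(\fm_q)$ for almost every $q$.
Fatou's lemma and the lower semicontinuity of the variation give
\[ \liminf_{i\to\infty}\int_{\{u>r\}}\lip\phi_i\,d\fm\ge\int_Qp_q(r)\,\nu(dq),\qquad r\in[-\infty,\infty). \]
The case $r=-\infty$ is the first assertion. For the second, let
$\zeta_\ve:=\min\{1,(r+\ve-u)_+/\ve\}$. Then
\[ \lip(\phi_i\zeta_\ve)\le\chi_{\{u\le r+\ve\}}\lip\phi_i+\ve^{-1}\phi_i\,\chi_{\{r\le u\le r+\ve\}}, \]
and hence
\[ \limsup_{i\to\infty}\int\lip(\phi_i\zeta_\ve)\,d\fm
 \le\sP(A)-\int_Qp_q(r+\ve)\,\nu(dq)+\frac{\mu(r+\ve)-\mu(r)}\ve. \]
As $\ve\downarrow0$, we have $p_q(r+\ve)\uparrow p_q(r)$ and $\chi_A\zeta_\ve\to\chi_{A\cap\{u\le r\}}$.
At a point of differentiability of $\mu$, a diagonal argument therefore bounds
$\sP(A\cap\{u\le r\})$ by the right-hand side of the assertion. The isoperimetric inequality
completes the proof.
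\end{proof}

Thus $E_q$ has finite perimeter for almost every $q$, and Proposition~\ref{pr:E} applies to it by
Theorem~\ref{th:ndl}(iii). Parts (i) and (ii) of that proposition yield
\begin{equation}\label{eq:sum}
 \int_Q(\kappa_q+L_q)\,d\nu\le\delta,\qquad \int_Q\hat\eta_q\,d\nu\le\eta,\qquad
 \int_Q|E_q\sd(0,\theta)|\,d\nu\le\frac{C\delta}s.
\end{equation}

\subsection{Positions of the needles}

The following estimate is the core of the proof: a single level of $u$ nearly bisects $A$ on most needles.

\begin{proposition}[A common bisecting level]\label{pr:half}
Let $r_0$ satisfy $\mu(r_0)=\theta/2$, and put $\tau_q:=\min\{F_q(r_0),\theta\}$. Then
\[ \int_Q\Big(\frac{\tau_q}\theta-\frac12\Big)^2\,\nu(dq)\le C\eta. \]
\end{proposition}

\begin{proof}
Put $\tau_q(r):=\min\{F_q(r),\theta\}$. By Fubini's theorem, for almost every $r$ we have
$\mu'(r)=\int_Q(J_q\chi_{E_q})(F_q(r))\,d\nu$, and $F_q(r)\notin\partial E_q$ for almost every $q$.
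We apply in turn Lemma~\ref{lm:cut}, Proposition~\ref{pr:E}(iii) and
Proposition~\ref{pr:prof}(i), using \eqref{eq:sum} and $J_q(\theta)\ge\cI(\theta)$:
\begin{align*}
 \cI(\mu(r))&\le\sP(A)+\int_QR_q(F_q(r))\,d\nu
 \le4\delta+\int_QJ_q(\tau_q(r))\,d\nu\\
 &\le C\delta+\ell\Big(\int_Q\tau_q(r)\,d\nu\Big)
 -\frac1{8\cI(\theta)}\int_Q\Big(\tau_q(r)-\frac\theta2\Big)^2d\nu.
\end{align*}
The first and last expressions are continuous in $r$, so the resulting inequality holds at $r_0$.
By \eqref{eq:sum},
\[ \int_Q\tau_q\,d\nu\le\mu(r_0)+\int_Q|(0,\theta)\setminus E_q|\,d\nu\le\frac\theta2+\frac{C\delta}s. \]
The slope of $\ell$ is $-a_{\theta/2}\in(0,Cs]$, so $\ell(\int_Q\tau_q\,d\nu)\le\cI(\theta/2)+C\delta$.
We conclude that $\int_Q(\tau_q-\theta/2)^2\,d\nu\le C\cI(\theta)\delta\le C\theta^2\eta$.
\end{proof}

Define the set of good needles, and the $\theta$-quantile of $u$ on a needle, by
\[ Q_g:=\{q\in Q\mid\hat\eta_q\le1,\ |\tau_q-\theta/2|\le\theta/4\},\qquad r_q:=T_q(a). \]
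We also put $\omega:=\sqrt\eta+sh(\eta)$.

\begin{proposition}[The quantiles are close to $a_\theta$]\label{pr:quant}
If $\eta\le c$, then
\[ \nu(Q\setminus Q_g)\le C\eta,\qquad \int_{Q_g}|r_q-a|\,\nu(dq)\le\frac{C\omega}s. \]
\end{proposition}

\begin{proof}
The first estimate follows from \eqref{eq:sum}, Proposition~\ref{pr:half} and Markov's
inequality. We choose $c\le1$ so that $\nu(Q_g)\ge1/2$.

For $q\in Q_g$ we have $r_0=T_q(a_{\tau_q})$, and
$|a_{\tau_q}-a_{\theta/2}|\le C|\tau_q-\theta/2|/(s\theta)$ by \eqref{eq:G2}.
Put $r_*:=r_0+a-a_{\theta/2}$. Propositions~\ref{pr:prof}(ii) and \ref{pr:half} give
\begin{equation}\label{eq:rstar}
 \int_{Q_g}|r_q-r_*|\,d\nu
 \le\frac Cs\int_{Q_g}\Big(\hat\eta_q+\Big|\frac{\tau_q}\theta-\frac12\Big|\Big)\,d\nu
 \le\frac{C\sqrt\eta}s.
\end{equation}
It remains to locate $r_*$, which we do by means of $\int_Q\bar x_q\,d\nu=\int_Mu\,d\fm=0$.
The measure $\int_{Q\setminus Q_g}\fm_q\,d\nu$ is dominated by $\fm$ and has mass at most $C\eta$.
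Splitting $|u|$ at the height $\lambda=\sqrt{2\log(2+\eta^{-1})}$ and using \eqref{eq:tail}, we get
\[ \int_{Q\setminus Q_g}|\bar x_q|\,d\nu\le C\eta\lambda+\int_M(|u|-\lambda)_+\,d\fm\le Ch(\eta). \]
By Proposition~\ref{pr:prof}(iii) and the concavity of $h$, we also have
$\int_{Q_g}|\bar x_q-r_q+a|\,d\nu\le Ch(\eta)$. Therefore
\[ \nu(Q_g)|r_*-a|\le\int_{Q_g}|r_q-r_*|\,d\nu+Ch(\eta)\le\frac{C\omega}s. \]
Together with \eqref{eq:rstar}, this proves the second estimate.
\end{proof}

\section{The sharp quantitative isoperimetric inequality}\label{sc:main}

\begin{theorem}[Stability]\label{th:main}
Let $(M,d,\fm)$ be an $\RCD(1,\infty)$-space with $\fm(M)=1$. Let $A$ be a Borel set with
$\fm(A)=\theta\in(0,1)$ and $\sP(A)\le\cI(\theta)+\delta$ for some $\delta>0$. Then every guiding
function $u$ of $A$ with mean zero satisfies
\[ \fm(A\sd\{u\le a_\theta\})\le C\,\Omega(\theta,\delta)\le C'\sqrt\delta. \]
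\end{theorem}

\begin{proof}
Replacing $(A,u)$ with $(M\setminus A,-u)$ if necessary, we assume $\theta\le1/2$. Then
$\Omega=\theta\min\{1,\omega\}$. Since $\min\{1,\omega\}\le Cs\sqrt\eta$, we have
$\Omega\le C\sqrt{s^3\theta\delta}\le C\sqrt\delta$, which is the second inequality.
For the first, put $H:=\{u\le a\}$ and observe that
\begin{equation}\label{eq:split}
 \fm(A\sd H)=2\fm(A\setminus H)+\fm(H)-\theta.
\end{equation}
Let $c_0>0$ be a sufficiently small universal constant.

\medskip\noindent\textbf{Case 1: $\omega\le c_0$.}
Then Proposition~\ref{pr:quant} applies. On a good needle, Proposition~\ref{pr:prof}(iv) gives
$(\theta-F_q(a))_+\le Cs\theta|r_q-a|$. Hence, by \eqref{eq:sum},
\begin{align*}
 \fm(A\setminus H)
 &\le\theta\,\nu(Q\setminus Q_g)+\int_{Q_g}\Big(|E_q\setminus(0,\theta)|+(\theta-F_q(a))_+\Big)\,d\nu\\
 &\le C\theta\eta+C\delta/s+C\theta\omega\le C\theta\omega.
\end{align*}
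The other needles could carry much more mass in $H$ than in $A$, so we estimate $\fm(H)$ through
the level $0$. On a good needle, Proposition~\ref{pr:prof}(iii) and (iv) give
\[ F_q(0)\le\frac12+C|T_q(0)|\le\frac12+C(|r_q-a|+\hat\eta_q). \]
Thus $\fm(\{u\le0\})\le1/2+C\omega/s\le\Phi(C'\omega/s)$, as $c_0$ is small.
By \eqref{eq:conc} with $r=a$ and $t=-a$, and then by \eqref{eq:G2},
\[ \fm(H)\le\Phi(a+C'\omega/s)\le\theta+C\theta\omega. \]
Now \eqref{eq:split} gives the claim.

\medskip\noindent\textbf{Case 2: $\omega>c_0$.}
It suffices to show $\fm(H)\le C\theta$. If $\fm(H)\le\Phi(a+1/s)$, this follows from
\eqref{eq:G2}. Otherwise \eqref{eq:conc} yields
\begin{align*}
 0=\int_Mu\,d\fm&\le a+\int_0^\infty\big(1-\Phi(a+s^{-1}+t)\big)\,dt\\
 &=a+\Lambda(-a-s^{-1})=\Lambda(a+s^{-1})-s^{-1}\le\frac{C\theta-1}s.
\end{align*}
Hence $C\theta\ge1\ge\fm(H)$, and the proof is complete.
\end{proof}

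We next show that each term of $\Omega$ is necessary.

\begin{theorem}[Optimality]\label{th:sharp}
For all $\theta\in(0,1)$ and $\delta>0$, there are a smooth probability measure $\fm$ on the
Euclidean plane with $\Ric_\infty\ge1$ and a half-plane $A$ with $\fm(A)=\theta$ and
$\sP(A)\le\cI(\theta)+\delta$, whose guiding function $u$ of mean zero satisfies
\[ \fm(A\sd\{u\le a_\theta\})\ge c\,\Omega(\theta,\delta). \]
\end{theorem}

\begin{proof}
We may assume $\theta\le1/2$ by taking complements. We may also assume $\eta\le1$, since an
example for $\eta=1$ serves for all larger $\eta$. We give two examples, with lower bounds
$c\theta\sqrt\eta$ and $c\theta\min\{1,sh(\eta)\}$ respectively. The better of the two proves the theorem.

In both examples, $A$ meets each horizontal line of the $(x,y)$-plane in a left half-line of
conditional measure $\theta$. Integrating by parts in $x$, we can then write
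$\int(\theta-\chi_A)v\,d\fm=\iint S\,\partial_xv\,dx\,dy$ with a function $S>0$ independent of $v$.
Hence the guiding functions are exactly $x+\text{const}$.

\medskip\noindent\textbf{Example 1 (a sheared Gaussian measure).}
Let $Z$ and $Y$ be independent centered Gaussian variables of variances $1$ and $1/2$.
For $0<\ve\le1/(2s)$, let $\fm$ be the law of $(X,Y)$, where $X:=\sqrt{1-\ve^2}\,Z+\ve Y$.
The identity matrix minus the covariance matrix of $\fm$ is
\[ \frac12\begin{pmatrix}\ve^2&-\ve\\-\ve&1\end{pmatrix}\ge0, \]
so $\Ric_\infty\ge1$. The half-plane $A:=\{Z\le a\}$ has $u=x$ and
\[ \sP(A)=\cI(\theta)\sqrt{\frac{1+\ve^2}{1-\ve^2}}\le\cI(\theta)+Cs\theta\ve^2. \]
If $a-\ve<Z\le a$ and $Y\ge1$, then $X>a$. Thus $\fm(A\setminus\{u\le a\})\ge cs\theta\ve$ by
\eqref{eq:G2}. For $\ve$ a small universal multiple of $\sqrt\eta/s$, the deficit is at most
$\delta$ and the lower bound is $c\theta\sqrt\eta$.

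\medskip\noindent\textbf{Example 2 (a truncated Gaussian measure).}
For small $p>0$, first condition the standard Gaussian measure on the plane to
$\{x\le a_{1-p}\}$, and let $A:=\{x\le a_{(1-p)\theta}\}$. By the concavity of $\cI$, the deficit is
\[ \frac{\cI((1-p)\theta)}{1-p}-\cI(\theta)\le\frac{p\,(\cI(\theta)+a\theta)}{1-p}
 =\frac{p\Lambda(a)}{1-p}\le\frac{Cp\theta}s. \]
We have $u=x+b$ with $b=\cI(p)/(1-p)\asymp h(p)$. Since $(\log\Phi)'\ge cs$ on $(-\infty,a]$ and
$b/p\to\infty$ as $p\to0$,
\[ \fm(\{u\le a\})=\frac{\Phi(a-b)}{1-p}\le\theta\,\e^{2p-csb}\le\theta\,\e^{-csb/2} \]
when $p$ is below a universal constant. For $p$ a small universal multiple of $\eta$, the deficit
is at most $\delta/2$ and $\theta-\fm(\{u\le a\})\ge c\theta\min\{1,sh(\eta)\}$.

To obtain a smooth measure on the whole plane, replace the conditioning by the normalized factor
$\e^{-jV(x-a_{1-p})}$, where $V$ is smooth, convex, zero on $(-\infty,0]$ and positive elsewhere.
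Let $A$ be the left half-plane of measure $\theta$. Then $\Ric_\infty\ge1$, and both the deficit
and $\fm(\{u\le a\})$ converge to the above values as $j\to\infty$.
\end{proof}

We end with some comments on the result and its scope.

\begin{remark}\label{rm:final}
\begin{enumerate}[(a)]
\item
Theorem~\ref{th:ndl}(iii) gives $\fm(A\cap\{u\ge r\})\le\theta\,\fm(\{u\ge r\})$, and hence
$\fm(A\sd\{u\ge r\})\ge\theta_*$ for every $r$. Thus $\Omega$ is also the optimal bound for the
minimum in \eqref{eq:MO}. Maximizing $\Omega^2/\delta$ in $\delta$, we see that the best constant
$C(\theta)$ in the estimate $\fm(A\sd\{u\le a_\theta\})\le C(\theta)\sqrt\delta$ satisfies
\[ C(\theta)^2\asymp\theta_*s^2\sqrt{\log(1+s)}, \]
the worst case being $\eta\asymp1/(s\sqrt{\log(1+s)})$.

\item
In Example~2 with $\theta$ fixed and $p\to0$, the deficit has order $p$, whereas
$1-\mathrm{Var}(u)$ has order $p\log(1/p)$. A reverse Poincar\'e inequality for $u$ must therefore
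lose at least a logarithm.

\item
Sections~\ref{sc:align} and \ref{sc:main} use only Theorem~\ref{th:ndl} and the isoperimetric
inequality. The argument therefore applies to reversible Finsler manifolds with $\Ric_\infty\ge1$,
and to essentially non-branching $\CD(1,N)$-spaces with $N<\infty$. The decompositions there are
provided by \cite{Oh,CM}, and the orientation follows from duality as on Riemannian manifolds.

\item
On $\RCD(1,\infty)$-spaces, Theorem~\ref{th:ndl} represents $\fm$ as a mixture of needles.
We neither need nor claim that the needles are pairwise disjoint. Also, in a Gaussian space the
sub-level sets of a guiding function need not be half-spaces, so Theorem~\ref{th:main} does not
contain the result of \cite{BBJ}.

\item
In Example~2 the error comes only from fixing the level at $a_\theta$. We do not know whether
$\inf_r\fm(A\sd\{u\le r\})\le C\sqrt{\cI(\theta)\delta}$ holds for all $\theta$ and $\delta$ with
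a universal constant.
\end{enumerate}
\end{remark}

\begin{thebibliography}{CFMP}
\small
\bibitem[ABS]{ABS} L.~Ambrosio, E.~Bru\`e and D.~Semola, Rigidity of the 1-Bakry--\'Emery inequality and sets of finite perimeter in RCD spaces. Geom.\ Funct.\ Anal.\ \textbf{29} (2019).
\bibitem[AGS]{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, Metric measure spaces with Riemannian Ricci curvature bounded from below. Duke Math.\ J.\ \textbf{163} (2014).
\bibitem[AM]{AM} L.~Ambrosio and A.~Mondino, Gaussian-type isoperimetric inequalities in $\RCD(K,\infty)$ probability spaces for positive $K$. Rend.\ Lincei Mat.\ Appl.\ \textbf{27} (2016).
\bibitem[AT]{AT} L.~Ambrosio and D.~Trevisan, Well-posedness of Lagrangian flows and continuity equations in metric measure spaces. Anal.\ PDE \textbf{7} (2014).
\bibitem[BL]{BL} D.~Bakry and M.~Ledoux, L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. Invent.\ Math.\ \textbf{123} (1996).
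\bibitem[BBJ]{BBJ} M.~Barchiesi, A.~Brancolini and V.~Julin, Sharp dimension free quantitative estimates for the Gaussian isoperimetric inequality. Ann.\ Probab.\ \textbf{45} (2017).
\bibitem[BF]{BF} J.~Bertrand and M.~Fathi, Stability of eigenvalues and observable diameter in $\RCD(1,\infty)$ spaces. J.\ Geom.\ Anal.\ \textbf{32} (2022).
\bibitem[Bob]{Bob} S.~Bobkov, Extremal properties of half-spaces for log-concave distributions. Ann.\ Probab.\ \textbf{24} (1996).
\bibitem[Bor]{Bor} C.~Borell, Convex set functions in $d$-space. Period.\ Math.\ Hungar.\ \textbf{6} (1975).
\bibitem[Bou]{Bou} R.~Bouyrie, Rigidity phenomenons for an infinite dimension diffusion operator and cases of near equality in the Bakry--Ledoux isoperimetric comparison theorem. arXiv:1708.07203.
\bibitem[BS]{BS} H.~Brezis and G.~Stampacchia, Sur la r\'egularit\'e de la solution d'in\'equations elliptiques. Bull.\ Soc.\ Math.\ France \textbf{96} (1968).
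\bibitem[CMM]{CMM} F.~Cavalletti, F.~Maggi and A.~Mondino, Quantitative isoperimetry \`a la Levy--Gromov. Comm.\ Pure Appl.\ Math.\ \textbf{72} (2019).
\bibitem[CM]{CM} F.~Cavalletti and A.~Mondino, Sharp and rigid isoperimetric inequalities in metric-measure spaces with lower Ricci curvature bounds. Invent.\ Math.\ \textbf{208} (2017).
\bibitem[CFMP]{CFMP} A.~Cianchi, N.~Fusco, F.~Maggi and A.~Pratelli, On the isoperimetric deficit in Gauss space. Amer.\ J.\ Math.\ \textbf{133} (2011).
\bibitem[DEP]{DEP} L.~De Pascale, L.~C.~Evans and A.~Pratelli, Integral estimates for transport densities. Bull.\ London Math.\ Soc.\ \textbf{36} (2004).
\bibitem[El]{El} R.~Eldan, A two-sided estimate for the Gaussian noise stability deficit. Invent.\ Math.\ \textbf{201} (2015).
\bibitem[EG]{EG} L.~C.~Evans and W.~Gangbo, Differential equations methods for the Monge--Kantorovich mass transfer problem. Mem.\ Amer.\ Math.\ Soc.\ \textbf{137} (1999).
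\bibitem[Kl]{Kl} B.~Klartag, Needle decompositions in Riemannian geometry. Mem.\ Amer.\ Math.\ Soc.\ \textbf{249} (2017).
\bibitem[MO1]{MO1} C.~H.~Mai and S.~Ohta, Quantitative estimates for the Bakry--Ledoux isoperimetric inequality. Comment.\ Math.\ Helv.\ \textbf{96} (2021); arXiv:1910.13686.
\bibitem[MO2]{MO2} C.~H.~Mai and S.~Ohta, Quantitative estimates for the Bakry--Ledoux isoperimetric inequality.~II. Bull.\ London Math.\ Soc.\ \textbf{55} (2023); arXiv:2203.03766.
\bibitem[Mo]{Mo} F.~Morgan, Geometric measure theory. A beginner's guide. Fifth edition, Academic Press, 2016.
\bibitem[MN]{MN} E.~Mossel and J.~Neeman, Robust dimension free isoperimetry in Gaussian space. Ann.\ Probab.\ \textbf{43} (2015).
\bibitem[Oh]{Oh} S.~Ohta, Needle decompositions and isoperimetric inequalities in Finsler geometry. J.\ Math.\ Soc.\ Japan \textbf{70} (2018).
\bibitem[Sa]{Sa} G.~Savar\'e, Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces. Discrete Contin.\ Dyn.\ Syst.\ \textbf{34} (2014).
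\end{thebibliography}

\end{document}
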